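\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\allowdisplaybreaks[1]
\newcommand{\lH}{\lambda_\text{H}}
\newcommand{\lHS}{\lambda_\text{HS}}
\newcommand{\lS}{\lambda_\text{S}}
\newcommand{\mh}{m_\text{h}}
\newcommand{\Mh}{M_\text{h}}
\newcommand{\ms}{m_\text{s}}

\begin{document}

\begin{center}
{\large\bf\boldmath A Scale-invariant Higgs Sector to All Loop Orders at Large $N$\\ and to Three Loops at Any $N$}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The Higgs self-interactions of the classically scale-invariant Standard Model (SM) with $N$ singlet scalars are known up to two loops.
We compute them to all loop orders at leading order in $1/N$.
In SM units the triple and quartic couplings are $\kappa_3=1+\frac23R^2$ and $\kappa_4=1+4R^2-\frac{16}3R^3+4R^4$, where $R=8\pi^2v^2\mh^2/(N\ms^4)\ge1$ is built from the Higgs curvature mass and the singlet pole mass.
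At the same order we obtain the triple Higgs vertex and the singlet scattering amplitude with their full momentum dependence.
The forward amplitude equals $32\pi^2/N$ for all values of the couplings, and a singlet is always heavier than $0.544$ times the Higgs boson.
For several multiplets with repulsive interactions, the formula for $\kappa_3$ becomes a sharp lower bound.
For arbitrary $N$, including $N=1$, we also derive the three-loop scalar corrections to the short-distance self-couplings.
The two computations agree where they overlap.
\end{abstract}

\section{Introduction}

The measured couplings of the Higgs boson to gauge bosons and fermions agree with the SM, but its self-interactions are still poorly known.
This leaves room for a potential which has no mass term and acquires its minimum by the Coleman--Weinberg mechanism \cite{CW,GW}.
The simplest viable models of this kind couple the Higgs doublet to $N$ real singlets \cite{EQ,DJK}.

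Endo and Sumino \cite{ES} analyzed the $O(N)$-symmetric model at one loop, with renormalization-group (RG) improvement.
They found triple and quartic Higgs couplings of $\kappa_3=1.6$--$1.8$ and $\kappa_4=2.8$--$4.5$ times the SM values, and strong interactions of the singlets.
They left higher orders for future work.
Since the couplings are large, it is important to know how these predictions change when more loops are included.

Several steps have been taken in this direction.
The one-loop value $\kappa_3=5/3$ is independent of the particle content \cite{HKO}.
Momentum dependence at one loop was studied in Refs.~\cite{EIS,FS}, and the two-loop potential in Ref.~\cite{Tam}.
The most accurate results known to us are those of Braathen, Kanemura and Shimoda \cite{BKS}, who computed the two-loop self-couplings at zero momentum.
They derived the relation
\begin{align}
\kappa_4=6\kappa_3-\tfrac{19}{3}
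\label{BKSrel}
\end{align}
and expected it to fail at three loops.
Ref.~\cite{BNW} includes, in general models, a class of higher-order graphs in which the heavy loops are shrunk to points.

In this paper we go beyond two loops in two ways.
First, we solve the model at leading order in $1/N$ for arbitrary couplings.
This gives the Higgs and singlet interactions of Ref.~\cite{ES} in closed form to all loop orders, together with sum rules which extend to any number of multiplets.
Secondly, we compute the three-loop scalar corrections to $\kappa_3$ and $\kappa_4$ with their exact dependence on $N$.

The auxiliary-field method which we use is standard \cite{CJP,AKS}.
Binoth and van der Bij applied it to the Higgs propagator in a portal model with mass terms \cite{BvdB}.
Haruna and Kawai derived the large-$N$ potential of a scale-invariant $O(N)\times O(N)$ model and its pattern of symmetry breaking \cite{HK}.
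Kubo and Yamada used a similar functional to describe a singlet condensate \cite{KY}.
What is new here, to our knowledge, is the set of interactions, sum rules and bounds in Sec.~4, and the three-loop computation of Sec.~3.

In Sec.~2 we define the model and find its vacuum at large $N$.
Sec.~3 contains the computation at finite $N$.
We derive the interactions in Sec.~4 and conclude in Sec.~5.

\section{Model and effective Higgs potential}

\subsection{Lagrangian}

We use the normalization of Ref.~\cite{ES}.
With $\phi^2=2H^\dagger H$ and $\vec S=(S_1,\dots,S_N)$, the scalar potential is
\begin{align}
V_\text{tree}=\frac{\lH}{4}\phi^4+\frac{\lHS}{2}\phi^2\vec S^{\,2}+\frac{\lS}{4}(\vec S^{\,2})^2 ,
\qquad \lHS,\lS>0 .
\end{align}
We work in the $\overline{\text{MS}}$ scheme.
Gauge and Yukawa couplings are set to zero except in Sec.~4.2, where we restore their one-loop effect.

Let $V(\phi)$ be the effective potential at $\vec S=0$, with its minimum at $\phi=v$.
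We define
\begin{align}
\mh^2=V''(v),\qquad \kappa_3=\frac{vV'''(v)}{3\mh^2},\qquad \kappa_4=\frac{v^2V''''(v)}{3\mh^2}.
\end{align}
The Higgs pole mass is denoted by $\Mh$.
It is convenient to introduce
\begin{align}
D=\phi\frac{\partial}{\partial\phi},\qquad w=\frac{V'(\phi)}{16\pi^2\phi^3},\qquad
r_j=\frac{D^{j+1}w}{Dw}\bigg|_{\phi=v}.
\end{align}
The second, third and fourth derivatives of $V/16\pi^2$ are $\phi^2(D+3)w$, $\phi(D+2)(D+3)w$ and $(D+1)(D+2)(D+3)w$.
Since $w(v)=0$,
\begin{align}
\mh^2=16\pi^2v^2Dw,\qquad \kappa_3=\frac{5+r_1}{3},\qquad \kappa_4=\frac{11+6r_1+r_2}{3}.
\label{kappa}
\end{align}
At one loop $r_1=r_2=0$.
Eq.~(\ref{BKSrel}) is the statement $r_2=0$.

\subsection{Effective action at large $N$}

We take $N\to\infty$ with $N\lH$, $N\lHS$, $N\lS$ and $v^2/N$ fixed.
We add the term $-(\sigma-\lHS\phi^2-\lS\vec S^{\,2})^2/(4\lS)$ to the Euclidean Lagrangian.
This does not change the theory, because the integral over $\sigma$ is Gaussian.
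The singlets now appear quadratically, and integrating over their fluctuations gives
\begin{align}
\Gamma=\int\! d^4x\left[|\partial H|^2+\frac12(\partial\vec S)^2-\frac{\delta}{4}\phi^4
+\frac{\sigma}{2}(\rho\phi^2+\vec S^{\,2})-\frac{\sigma^2}{4\lS}\right]
+\frac N2\,\text{Tr}\ln(-\partial^2+\sigma),
\label{Gamma}
\end{align}
where
\begin{align}
\rho=\frac{\lHS}{\lS},\qquad \delta=\frac{\lHS^2}{\lS}-\lH .
\end{align}
Every term in Eq.~(\ref{Gamma}) is of order $N$.
Each loop of $\sigma$, or of the four components of $H$, therefore costs a factor $1/N$.
The leading-order effective action is the value of $\Gamma$ at its stationary point in $\sigma$.
It contains graphs with any number of loops, and the word ``exact'' below refers to this sum.

In dimensional regularization the only divergence is proportional to $\int\sigma^2$, and it is absorbed in $1/\lS$.
Hence the fields, $\rho$, $\delta$ and the scale
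\begin{align}
\varLambda_0=\mu\exp\frac{1}{2n\lS},\qquad n\equiv\frac{N}{16\pi^2},
\end{align}
are independent of $\mu$.

\subsection{Structure of the vacuum}

For constant fields we write $\vec S^{\,2}=\varphi^2$ and $\sigma=m^2$.
The trace gives $\frac n4m^4[\ln(m^2/\mu^2)-\frac32]$, so that
\begin{align}
V=-\frac\delta4\phi^4+\frac{m^2}{2}(\rho\phi^2+\varphi^2)-\frac n4m^4\left(\frac1k+\frac32\right),
\qquad k\equiv\frac{1}{\ln(\varLambda_0^2/m^2)} .
\label{V}
\end{align}
Stationarity in $m^2$ requires
\begin{align}
n\,m^2\left(1+\frac1k\right)=\rho\phi^2+\varphi^2 .
\label{gap}
\end{align}
The derivative of the left-hand side with respect to $m^2$ is $n/k$.
Thus there is exactly one solution with $0\le m^2<\varLambda_0^2$ at each point of the region $\rho\phi^2+\varphi^2<n\varLambda_0^2$.
This is the solution connected to perturbation theory.
A second solution lies at the scale of the Landau pole \cite{AKS}.
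We regard the model as an effective theory below that scale and discard it, as in Ref.~\cite{HK}.

The potential is real throughout this region, and
\begin{align}
\frac{\partial V}{\partial\varphi}=m^2\varphi,\qquad
\frac{\partial V}{\partial\phi}=\phi\,(\rho m^2-\delta\phi^2).
\label{grad}
\end{align}
The first equation shows that any minimum has $\varphi=0$.\footnote{The shallow local minimum on the $\varphi$ axis found in Ref.~\cite{ES} is generated by loops of $H$, which are of higher order in $1/N$.}
On this axis Eq.~(\ref{gap}) gives $\rho m^2/\phi^2=(\rho^2/n)\,k/(1+k)$, which increases from $0$ to $\rho^2/n$.
Hence a minimum with $\phi\neq0$ exists if and only if
\begin{align}
0<\zeta<1,\qquad \zeta\equiv\frac{n\delta}{\rho^2}=\frac{N\lS}{16\pi^2}\left(1-\frac{\lH\lS}{\lHS^2}\right).
\end{align}
The derivative $\partial V/\partial\phi$ then changes sign only once for $\phi>0$.
Up to symmetry, this minimum is the unique global minimum in the region.

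At the vacuum $k=\zeta/(1-\zeta)$ and $V=-n\ms^4/8$.
Here $\ms$ is the vacuum value of $m$.
It is the singlet pole mass, since the singlet propagator following from Eq.~(\ref{Gamma}) is $1/(p^2+\ms^2)$.

\section{Three-loop corrections at finite $N$}

\subsection{Order counting}

In this section $N$ is arbitrary.
We define
\begin{align}
(\ell,a,b)=\frac{(\lH,\lHS,\lS)}{16\pi^2},\quad y=Na^2,\quad z=(N+2)b,\quad L=\ln\frac{\lHS\phi^2}{\mu^2}.
\end{align}
Following Ref.~\cite{ES}, we count $a,b=O(\epsilon)$ and $\ell=O(\epsilon^2)$.
The potential on the $\phi$ axis is then $V_2+V_3+V_4+\dots$, with $V_j=O(\epsilon^j)$.
The first two terms follow from the general two-loop potential \cite{Martin2}:
\begin{align}
\frac{V_2}{16\pi^2\phi^4}=\frac\ell4+\frac y4\Big(L-\frac32\Big),\qquad
\frac{V_3}{16\pi^2\phi^4}=\frac{yz}{4}(L-1)^2+ya\,(L^2-4L+5).
\label{V23}
\end{align}
Applying $4+D$, with $DL=2$, we find
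\begin{align}
w_2=\ell+y(L-1),\qquad w_3=y\left[zL(L-1)+4a(L^2-3L+3)\right].
\end{align}

The Higgs and Nambu--Goldstone (NG) bosons have squared masses $V_2''$ and $V_2'/\phi$, of order $\epsilon^2$.
Loops with momenta of this small size first contribute at order $\epsilon^4$.
At that order there is a single such loop, and summing the self-energy insertions in it \cite{Martin,EEK} gives
\begin{align}
V_\text{light}=\frac{1}{64\pi^2}\left[(V_2'')^2\Big(\ln\frac{V_2''}{\mu^2}-\frac32\Big)
+3\Big(\frac{V_2'}{\phi}\Big)^2\Big(\ln\frac{V_2'}{\phi\mu^2}-\frac32\Big)\right].
\label{light}
\end{align}
We call $V-V_\text{light}$ the short-distance potential.
It is the potential of the low-energy theory without singlets, and it is polynomial in $\ell$ and $L$.
Its $O(\epsilon^4)$ part consists of two-loop terms linear in $\ell$ and three-loop terms independent of $\ell$.

The derivatives of the NG term in Eq.~(\ref{light}) are singular at the vacuum, so the light loop has to be evaluated at the momenta of a given process.
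At three loops we therefore define $w$, $r_j$ and $\kappa_j$ from the short-distance potential.
Through two loops there is no difference.

\subsection{Renormalization group analysis}

The logarithms in the potential are fixed by lower orders through the RG equation \cite{Kast}.
These logarithms are all that we need for $r_1$ and $r_2$.
The two-loop RG functions \cite{MV,Tam} read, in our counting,
\begin{align}
\beta_\ell&=2y-16ya+24\ell^2-20y\ell+c_4+O(\epsilon^5),\nonumber\\
\beta_a/a&=\omega+12\ell+\nu+O(\epsilon^3),\qquad
\beta_z=\dot z+O(\epsilon^3),\qquad \gamma=y+O(\epsilon^3),
\end{align}
where
\begin{gather}
\omega=2z+8a,\qquad \dot z=2(N+2)\left[(N+8)b^2+4a^2\right],\nonumber\\
\nu=-10(N+2)b^2-24za-2(N+20)a^2 .
\end{gather}
The three-loop term $c_4(a,b)$ will drop out.

Let $B=\beta_\ell\partial_\ell+\beta_a\partial_a+\beta_z\partial_z$.
The full potential is annihilated by $\mu\partial_\mu+B-\gamma D$.
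Since $V_2$ is RG invariant at its own order, this operator turns $V_\text{light}$ into $-16\pi^2\phi^4\,\Sigma$, with
\begin{align}
\Sigma=\tfrac12\left[(3w_2+2y)^2+3w_2^2\right].
\end{align}
On $w$ we have $\mu\partial_\mu=-D$.
The short-distance potential thus obeys
\begin{align}
Dw=Bw-\gamma(4+D)w-(4+D)\Sigma+O(\epsilon^5).
\end{align}
The functions $w_2$ and $w_3$ satisfy this equation at orders $\epsilon^2$ and $\epsilon^3$.

At the next order the operator $\beta_\ell\partial_\ell$ acts on $w_4$ itself, because $2y\partial_\ell$ does not raise the order.
Using $(4+D)\Sigma=24w_2^2+48yw_2+20y^2$, we obtain
\begin{align}
(D-2y\partial_\ell)w_4={}&c_4+24\ell^2-20y\ell+y(2L-1)(12\ell+\nu)+F\nonumber\\
&-24w_2^2-52yw_2-22y^2 ,
\label{w4}
\end{align}
where $F=(\omega a\partial_a+\dot z\partial_z)w_3$, that is,
\begin{align}
F=y\left[\dot zL(L-1)+z\omega(2L^2-1)+4a\omega(3L^2-7L+6)\right].
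\end{align}
The $\ell^2$ terms cancel in Eq.~(\ref{w4}), as they must.
The terms linear in $\ell$ give $D\partial_\ell w_4=-y(24L+36)$, and hence $\partial_\ell w_4=-y(6L^2+18L+\text{const.})$.
Substituting back, we find
\begin{align}
Dw_4=-\ell y(24L+36)-y^2(36L^2+40L)+2\nu yL+F+\text{const.},
\end{align}
where the constant does not depend on $L$.

We differentiate again, and then impose the vacuum condition $\ell=y(1-L)+O(\epsilon^3)$:
\begin{align}
Dw&=2y\left[1+z(2L-1)+4a(2L-3)+O(\epsilon^2)\right],\nonumber\\
D^2w&=2y\big[2\omega-y(48L+64)+2\nu+\dot z(2L-1)+4z\omega L+4a\omega(6L-7)+O(\epsilon^3)\big],\nonumber\\
D^3w&=2y\left[-144y+4\dot z+8z\omega+48a\omega+O(\epsilon^3)\right].
\label{Dw}
\end{align}
These equations give $dr_1/d\ln\mu=96y$ and $dr_2/d\ln\mu=0$ at order $\epsilon^2$.
This is the running of the low-energy couplings, which the light loop cancels.

\section{Results of analysis}

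\subsection{Higgs self-couplings to all loop orders}

We return to large $N$ and treat $m$ and $k$ as functions of $\phi$ at $\varphi=0$.
Eq.~(\ref{gap}) and the definition of $k$ give
\begin{align}
D\ln m^2=2(1+k),\qquad Dk=2k^2(1+k).
\label{flow}
\end{align}
From Eq.~(\ref{grad}), $16\pi^2w=\rho m^2/\phi^2-\delta$, and so
\begin{align}
16\pi^2Dw=2k\rho\,\frac{m^2}{\phi^2}=2n(1+k)\frac{m^4}{\phi^4}.
\label{Dwexact}
\end{align}
At the vacuum this is a relation among the masses,
\begin{align}
R\equiv\frac{8\pi^2v^2\mh^2}{N\ms^4}=1+k=\frac1{1-\zeta}.
\label{R}
\end{align}
The Gildener--Weinberg mass formula is the limit $R=1$.

The logarithmic derivative of Eq.~(\ref{Dwexact}) is $r_1$.
The higher $r_j$ follow from $r_{j+1}=r_1r_j+Dr_j$ and Eq.~(\ref{flow}).
In particular,
\begin{align}
r_1=4k+2k^2,\qquad r_2=24k^2+32k^3+12k^4 .
\label{rexact}
\end{align}
Inserting these in Eq.~(\ref{kappa}), we arrive at
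\begin{align}
\boxed{\ \kappa_3=1+\frac23R^2,\qquad \kappa_4=1+4R^2-\frac{16}{3}R^3+4R^4 .\ }
\label{main}
\end{align}
All three Lagrangian couplings have been eliminated in favor of $v$, $\mh$ and $\ms$.
Each power of $k$ corresponds to one more loop.
When expressed in $k$, the loop expansion therefore terminates, at three loops for $\kappa_3$ and at five loops for $\kappa_4$.

The two-loop relation (\ref{BKSrel}) is replaced by
\begin{align}
\kappa_4-6\kappa_3+\tfrac{19}{3}=8k^2+\tfrac{32}{3}k^3+4k^4,\qquad
k=\sqrt{\tfrac32(\kappa_3-1)}-1 .
\end{align}
Thus $\kappa_3$ still determines $\kappa_4$, and Eq.~(\ref{BKSrel}) always underestimates it at large $N$.
Tab.~\ref{tab1} shows the size of the effect.

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c||c|c||c|}
\hline
 &\multicolumn{2}{c||}{$\kappa_3$}&\multicolumn{2}{c||}{$\kappa_4$}& \\
$k$ & two loops & all orders & two loops & all orders & $e^{1+1/(2k)}$\\
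\hline\hline
0.1 & 1.80 & 1.81 & 4.47 & 4.60 & 403\\
0.2 & 1.93 & 1.96 & 5.27 & 5.84 & 33\\
0.3 & 2.07 & 2.13 & 6.07 & 7.47 & 14\\
\hline
\end{tabular}
\caption{\small Eq.~(\ref{main}) and its truncation at first order in $k$. The last column is the upper bound (\ref{Landau}) on the Landau pole in units of $\ms$.}
\label{tab1}
\end{table}

\subsection{Higgs self-couplings at finite $N$}

In Eq.~(\ref{Dw}) we choose $\mu$ such that $L=3/2$ at the vacuum.
This removes the large correction of order $a$ from the Higgs mass, which becomes $\mh^2=32\pi^2v^2y\,(1+2z)$.
Up to terms of order $\epsilon^3$ we then find
\begin{align}
r_1&=4z+16a+\left[4(N+2)(2N+5)b^2-16za+(16-124N)a^2\right],\nonumber\\
r_2&=24(N+2)(N+4)b^2+160za+112(4-N)a^2 .
\label{rN}
\end{align}
The terms $4z+16a$ are the two-loop result.
They agree with the formula $V'''(v)=5\mh^2/v+32Cv$ of Ref.~\cite{BKS}, where $C$ is the coefficient of $\phi^4L^2$ in $V_3$.
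The remaining terms are the three-loop corrections.
The violation of Eq.~(\ref{BKSrel}) is $r_2/3$, which is independent of $\mu$ at this order.

The results of Secs.~2 and 3 were obtained by different methods, so their overlap is a check on both.
At large $N$ we have $z=n\lS$, and Eq.~(\ref{gap}) becomes
\begin{align}
\frac1k=\frac1z-L-\ln\frac{k}{z(1+k)},\qquad k=z+Lz^2+O(z^3).
\label{kz}
\end{align}
Eq.~(\ref{rexact}) then gives $r_1=4z+(4L+2)z^2$ and $r_2=24z^2$.
These coincide with the large-$N$ limit of Eq.~(\ref{Dw}) for every $L$.

We can also combine the two results.
We take $k$ from Eq.~(\ref{kz}) with $L=3/2$ and add to Eq.~(\ref{rN}) the terms
\begin{align}
\Delta r_1=4k+2k^2-4z-8z^2,\qquad \Delta r_2=24k^2+32k^3+12k^4-24z^2 .
\end{align}
Every scalar contribution to the short-distance couplings that is still missing has at least four loops and is also suppressed by $1/N$.

Finally we restore the top quark and the weak bosons at one loop.
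They subtract a constant from $Dw$ and leave $D^2w$ and $D^3w$ unchanged.
Their effect is to replace $\mh^2$ by $(1+\tau)\mh^2$ in the mass relations and to multiply each $r_j$ by $1+\tau$, where
\begin{align}
\tau=\frac{12m_t^4-6m_W^4-3m_Z^4}{8\pi^2v^2\mh^2}.
\end{align}
The inputs of Ref.~\cite{ES} are $v=246$~GeV, $\mh=126$~GeV, $y_\text{t}=0.919$, $g=0.644$ and $g'=0.359$, which give $\tau=0.098$.
Tab.~\ref{tab2} evaluates Eq.~(\ref{rN}) for these inputs.

\begin{table}[t]
\centering
\begin{tabular}{|c|c||c|c||c|c|}
\hline
 & &\multicolumn{2}{c||}{$\kappa_3$}&\multicolumn{2}{c|}{$\kappa_4$}\\
$N$ & $\mu$ [GeV] & two loops & three loops & two loops & three loops\\
\hline\hline
1 & 253 & 1.85 & 1.81 & 4.74 & 4.64\\
4 & 179 & 1.76 & 1.72 & 4.23 & 3.99\\
12 & 136 & 1.73 & 1.69 & 4.05 & 3.79\\
\hline
\end{tabular}
\caption{\small Short-distance self-couplings from Eq.~(\ref{rN}) with $\lS(\mu)=0.1$. The top quark and weak bosons are included at one loop only. The one-loop values are $\kappa_3=5/3$ and $\kappa_4=11/3$.}
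\label{tab2}
\end{table}

The three-loop terms lower $\kappa_3$ by about $0.04$ in all three cases.
The shift is dominated by the term $-124Na^2$, whose size is fixed by $\mh^2/v^2$ and does not fall with $N$.
The light loop is of the same order and must be added when an amplitude is computed.

\subsection{Interactions among physical scalar particles}

In the rest of Sec.~4 we work at leading order in $1/N$.
We expand Eq.~(\ref{Gamma}) with $\sigma=\ms^2+\chi$ and $\phi^2=v^2+X$.
Here $X=2vh+h^2+\vec\pi^{\,2}$, and $\vec\pi$ are the NG fields.
The linear terms in $X$ and $\chi$ vanish.
Apart from the free singlet action and the kinetic term of $H$, we are left with
\begin{align}
\int\!d^4x\left[-\frac\delta4X^2+\frac\chi2(\rho X+\vec S^{\,2})-\frac n4\,\chi\Big(\frac1k-f\Big)\chi\right]
+\frac N6\,\text{Tr}\Big(\frac{1}{-\partial^2+\ms^2}\chi\Big)^3+\dots
\label{exp}
\end{align}
The function $f$ acts on a mode with Minkowski momentum squared $s$ as
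\begin{align}
f(s)=\int_0^1d\alpha\,\ln\left[1-\alpha(1-\alpha)\frac{s}{\ms^2}-i0\right].
\end{align}
To the order needed, the stationary point is
\begin{align}
\chi=K(s)\,(\rho X+\vec S^{\,2}),\qquad K(s)=\frac{k}{n\,[1-kf(s)]}.
\end{align}
Eqs.~(\ref{gap}), (\ref{grad}) and (\ref{R}) give $\rho=nR\ms^2/(kv^2)$ and $\delta=\mh^2/(2kv^2)$.
The inverse Higgs propagator is therefore $s-\Pi(s)$, and the $hss$ vertex is $g_\text{s}(s)$, with
\begin{align}
\Pi(s)=2v^2(\rho^2K-\delta)=\mh^2\,\frac{1+f(s)}{1-kf(s)},\qquad
g_\text{s}(s)=2v\rho K=\frac{2R\,\ms^2}{v\,[1-kf(s)]}.
\label{Pi}
\end{align}

\subsubsection{Higgs boson}

On the interval $0\le s\le4\ms^2$ the function $f$ decreases from $0$ to $-2$.
Since $\Pi$ increases with $f$, the difference $\Pi(s)-s$ decreases strictly, from $\mh^2$ to a negative value.
There is thus exactly one pole $s=\Mh^2$ below the singlet threshold, and at this pole $1+f>0$.

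We write $\Mh=2\ms\sin\theta$, so that $f(\Mh^2)=2\theta\cot\theta-2$.
The condition $1+f>0$ becomes $\tan\theta<2\theta$, or $\theta<1.1656$.
We conclude that
\begin{align}
\ms>0.544\,\Mh
\label{msbound}
\end{align}
for all values of the couplings.
The decay $h\to ss$ is always closed, although the zero-momentum one-loop formula $\ms\propto N^{-1/4}$ suggests that it opens at large $N$.

The NG kinetic term receives no correction, so $v$ is the Fermi scale.
All single-Higgs couplings are then multiplied by a common factor $\kappa_V$, given by the residue of the pole:
\begin{align}
\kappa_V^{-2}=1-\Pi'(\Mh^2)=1+\frac{R}{(1+f)(1-kf)}\left(\frac{2\theta}{\sin2\theta}-1\right),
\qquad f=f(\Mh^2).
\end{align}
For $\Mh\ll\ms$ this is $1+R\Mh^2/(6\ms^2)$.
Heavy singlets thus leave these couplings close to the SM values, while $\kappa_3\ge5/3$.

The triple Higgs vertex has two parts.
One comes from the term $X\Pi X/(8v^2)$, and the other from the trace in Eq.~(\ref{exp}) with $\chi=g_\text{s}h$.
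For external virtualities $s_1,s_2,s_3$ their sum is
\begin{align}
\Gamma_{hhh}=\frac1v\sum_{j=1}^3\Pi(s_j)
+\frac{2R^2\mh^2}{v}\,\frac{c(s_1,s_2,s_3)}{\prod_{j=1}^3[1-kf(s_j)]},
\label{hhh}
\end{align}
where
\begin{align}
c=2\int_0^1\! d^3\alpha\;\frac{\delta(1-\alpha_1-\alpha_2-\alpha_3)}
{1-(\alpha_2\alpha_3s_1+\alpha_3\alpha_1s_2+\alpha_1\alpha_2s_3)/\ms^2-i0}.
\end{align}
At zero momenta $c=1$, and we recover $\kappa_3$ of Eq.~(\ref{main}).
For $k=0$, Eqs.~(\ref{Pi}) and (\ref{hhh}) reduce to the one-loop singlet graphs studied in Refs.~\cite{EIS,FS}.

The position $\varLambda_\text{L}$ of the Landau pole is defined by $kf(-\varLambda_\text{L}^2)=1$.
At smaller spacelike momenta $\Pi(s)-s$ is positive, so there is no ghost.
Dropping the $1$ in the logarithm gives $f(-Q^2)>\ln(Q^2/\ms^2)-2$.
It follows that
\begin{align}
\varLambda_\text{L}<\ms\,e^{1+1/(2k)}=\ms\exp\left[1+\frac{1}{\sqrt{6(\kappa_3-1)}-2}\right].
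\label{Landau}
\end{align}
For example, $\kappa_3=2$ requires $\varLambda_\text{L}<26\,\ms$.
The pole which the portal coupling alone produces for $\lS\to0$ \cite{ES} is a $1/N$ effect and is not included here.

\subsubsection{Singlet scalars}

Ref.~\cite{ES} defines the singlet couplings by
\begin{align}
V\supset\frac{\lambda_\text{hss}}{2}\,v\,h\,\vec S^{\,2}+\frac{\lambda_\text{hhss}}{4}\,h^2\vec S^{\,2}
+\frac{\lambda_\text{ssss}}{4!}(\vec S^{\,2})^2 .
\end{align}
Since $\partial V/\partial\varphi^2=m^2/2$, they are derivatives of $m^2$.
From Eqs.~(\ref{gap}) and (\ref{flow}) we obtain
\begin{align}
\lambda_\text{hss}=\frac{2R\ms^2}{v^2},\qquad
\lambda_\text{hhss}=(1+2k+2k^2)\,\lambda_\text{hss},\qquad
\lambda_\text{ssss}=\frac{96\pi^2k}{N}.
\end{align}
The last equation identifies $k$ as the singlet self-coupling at zero momentum.

The amplitude for $S_aS_b\to S_cS_d$ is $A(s)\delta_{ab}\delta_{cd}+A(t)\delta_{ac}\delta_{bd}+A(u)\delta_{ad}\delta_{bc}$.
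The contact term and Higgs exchange give $A=-2K+g_\text{s}^2/(\Pi-s)$.
By Eq.~(\ref{Pi}), $g_\text{s}^2=2K(\Pi+\mh^2/k)$, and hence
\begin{align}
A(s)=\frac{32\pi^2}{N}\left[f(s)+\frac{\mh^2-s}{\mh^2+ks}\right]^{-1}.
\label{A}
\end{align}
Above threshold $\text{Im}f=-\pi\sqrt{1-4\ms^2/s}$.
The $O(N)$-singlet partial wave $NA/(32\pi)$ therefore satisfies elastic unitarity exactly.

The forward amplitude for two distinct singlets is
\begin{align}
A(0)=\frac{32\pi^2}{N},
\label{A0}
\end{align}
independently of all masses and couplings.
A larger self-coupling strengthens the repulsive contact term, but it increases the attraction from Higgs exchange by the same amount.
This makes precise the observation of Ref.~\cite{ES} that the singlets interact strongly: at this order no choice of parameters weakens their forward scattering.

\subsection{Several singlet multiplets}

We now allow any number of multiplets $\vec S_i$ with large multiplicities $N_i$ and interactions
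\begin{align}
\frac12\sum_ix_i\,\phi^2\vec S_i^{\,2}+\frac14\sum_{ij}\lambda_{ij}\,\vec S_i^{\,2}\vec S_j^{\,2}.
\end{align}
Let $n_i=N_i/16\pi^2$ and $L_i=\ln(m_i^2/\mu^2)$.
We introduce $c_i=\vec S_i^{\,2}$ with a Lagrange multiplier $m_i^2$ and integrate over the singlets.
For vanishing singlet expectation values, the leading-order potential is the stationary value in $m_i^2$ and $c_i$ of
\begin{align}
V=\frac{\lH}{4}\phi^4+\frac12\sum_i(x_i\phi^2-m_i^2)c_i+\frac14\sum_{ij}\lambda_{ij}c_ic_j
+\frac14\sum_in_im_i^4\Big(L_i-\frac32\Big).
\end{align}
Only the last term depends explicitly on $\mu$.
Dimensional analysis and stationarity therefore give
\begin{gather}
(D-4)V=\frac12\sum_in_im_i^4,\label{anom}\\
m_i^2=x_i\phi^2+\sum_j\lambda_{ij}n_jm_j^2(L_j-1).\label{gapi}
\end{gather}

Let $J=\text{diag}(n_iL_i)$.
The symmetric matrix $K=(1-\lambda J)^{-1}\lambda$ is the resummed quartic coupling at zero momentum.
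We assume a vacuum with $v\ne0$ and $m_i^2>0$ in which the singlets repel each other, $K_{ij}\ge0$.
The last condition holds, for instance, if $\lambda_{ij}\ge0$ at a scale $\mu\le\min m_i$ and the bubble series $K=\lambda+\lambda J\lambda+\dots$ converges.

We define $\eta_i=D\ln m_i^2$, so that the $hs_is_i$ vertex at zero momentum is $\eta_im_i^2/v$.
Differentiating Eq.~(\ref{gapi}) gives $(1-\lambda J)Dm^2=2x\phi^2$.
Comparing this with Eq.~(\ref{gapi}), and then differentiating once more, we find
\begin{align}
\sum_jK_{ij}n_jm_j^2=\Big(\frac{\eta_i}{2}-1\Big)m_i^2,\qquad
D^2m_i^2=2\eta_im_i^2+\sum_jK_{ij}n_j\eta_j^2m_j^2 .
\label{Keq}
\end{align}
The first relation shows that $\eta_i\ge2$.

Next we apply $D$ and $D^2$ to Eq.~(\ref{anom}).
By Eq.~(\ref{Keq}) and the symmetry of $K$,
\begin{align}
(D^2-4D)V&=\sum_in_im_i^4\eta_i,\nonumber\\
(D^3-4D^2)V&=\sum_in_i\left[(Dm_i^2)^2+m_i^2D^2m_i^2\right]=\sum_in_im_i^4\Big(2\eta_i+\frac{\eta_i^3}{2}\Big).
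\end{align}
At the vacuum $DV=0$, $D^2V=v^2\mh^2$ and $D^3V=v^3V'''+3v^2\mh^2$.
Denoting by $\langle\cdots\rangle$ the average with weights $N_im_i^4$, we obtain the sum rules
\begin{align}
R\equiv\frac{8\pi^2v^2\mh^2}{\sum_iN_im_i^4}=\frac{\langle\eta\rangle}{2},\qquad
\kappa_3=1+\frac{\langle\eta^3\rangle}{6\langle\eta\rangle}.
\label{sum}
\end{align}
Since the $\eta_i$ are positive, Jensen's inequality gives $\langle\eta^3\rangle\ge\langle\eta\rangle^3$.
Therefore
\begin{align}
\boxed{\ \kappa_3\ \ge\ 1+\frac23R^2\ \ge\ \frac53 .\ }
\label{bound}
\end{align}
The first inequality is saturated if and only if all $\eta_i$ are equal, as in the $O(N)$ model.

The forward amplitude for distinct singlets from multiplets $i$ and $j$ is
$A_{ij}=-2K_{ij}+\eta_i\eta_jm_i^2m_j^2/(v^2\mh^2)$.
By Eqs.~(\ref{Keq}) and (\ref{sum}),
$\sum_jA_{ij}n_jm_j^2=(2-\eta_i)m_i^2+\eta_im_i^2$.
Hence Eq.~(\ref{A0}) generalizes to
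\begin{align}
\sum_jA_{ij}N_jm_j^2=32\pi^2m_i^2 .
\end{align}
Taking $i$ to be the heaviest multiplet, we see that at least one of its forward amplitudes is no smaller than $32\pi^2/\sum_jN_j$.

\section{Conclusions and Discussion}

We have extended the predictions of the scale-invariant $O(N)$ model beyond two loops.
At leading order in $1/N$ the Higgs self-couplings are polynomials in a single ratio of masses, Eq.~(\ref{main}), and the triple vertex is known at all momenta, Eq.~(\ref{hhh}).
The enhancement found in Ref.~\cite{ES} survives to all loop orders, and the one-loop value $\kappa_3=5/3$ is a lower bound.
The bound (\ref{bound}) holds for any set of large multiplets with repulsive interactions.
The singlet interactions are given by Eq.~(\ref{A}), whose forward limit has no free parameter.

For small $N$ the relevant result is Eq.~(\ref{rN}).
With $N=1$ and the inputs of Ref.~\cite{ES}, it gives the short-distance couplings $\kappa_3\simeq1.81$ and $\kappa_4\simeq4.6$ at $\mu\simeq250$~GeV.
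The three-loop correction to $\kappa_3$ is about a fifth of the two-loop one and has the opposite sign.

These results have definite limits.
The exact statements, including the bounds (\ref{msbound}), (\ref{Landau}) and (\ref{bound}), receive $1/N$ corrections and apply only below the Landau pole.
The three-loop couplings are inputs to a low-energy computation, to which the loops of the Higgs and gauge bosons must be added.
We have not included top-quark effects beyond one loop.
The pure top-quark and QCD terms at two loops raise the normalized triple coupling by about $2\%$ \cite{BKS}, and the mixed top--singlet terms at three loops remain to be computed.

\end{document}
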